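# Three- and Five-Loop Running in the Bosonic SMEFT Using Point Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group (RG) equations of the dimension-six Standard Model Effective Field Theory (SMEFT) are known through two loops. In the bosonic theory, ten allowed entries of the anomalous-dimension matrix still vanish at that order, and three of them have recently been obtained at three loops. We compute the other seven with their full coupling dependence: six at three loops and one at five loops. Every entry of the bosonic theory is thereby known at its first non-vanishing order. The calculation is analytic and reduces the loop graphs to classical field equations with a point source.

## 1 Introduction

RG mixing determines which measurements are sensitive to an operator generated by heavy new physics. A vanishing entry of the anomalous-dimension matrix usually means only that the mixing starts at a higher order. It is therefore useful to know where each zero is lifted, and by how much.

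The one-loop SMEFT equations were derived in [1]. Born, Fuentes-Martín, Kvedaraitė and Thomsen obtained the two-loop equations of the bosonic theory [2]. These have since been confirmed [3,4] and extended to fermions [5]. Higher orders are known for the CP-odd gluonic operator [6] and for purely scalar theories [7]. Length and helicity selection rules explain many of the zeros [8,9].

The closest work to ours is by Bresciani and Selimović [10]. They showed that unitarity relates a one-loop entry to the transposed entry at the first order allowed by the length rule, and so derived the three-loop mixing of $H^6$ into $X^2H^2$.

Here we compute all the remaining leading entries of the bosonic SMEFT. Two of them describe the mixing of $H^6$ into $H^4D^2$, which the relation of [10] covers in principle but which is not evaluated there. The other five describe mixing into the triple-gauge operators. They arise one loop beyond the first order allowed by the length rule, so the leading-order relation of [10] does not determine them. To our knowledge, all seven are new. They also hold in the SMEFT with fermions.

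Our method combines known ideas. Insertions of $\phi^n$ are treated as classical sources, as in semiclassical expansions [11]. Poles of the classical solution are absorbed by localized counterterms, as for branes and Love numbers [12]. The background field is expanded in the Fock–Schwinger gauge [13].

Section 2 sets up the method and tests it at two loops. Section 3 contains the calculations and their validation, and Section 4 concludes. The $\beta$-functions are collected in Appendix A.

## 2 Methods

We first explain why the leading graphs are classical, and then prepare the background field in which they are evaluated.

### 2.1 From loop graphs to a classical problem

We work in $d=4-2\epsilon$ Euclidean dimensions, with weight $e^{-S+\int C_iO_i}$. The Higgs doublet is a real four-vector $\phi$, with $H^\dagger H=\phi^2/2$. The generators $L^I$ of $SU(2)_L$ obey $L^IL^J=-\frac14\delta^{IJ}+\frac12\epsilon^{IJK}L^K$. They commute with the analogous generators $R^I$ of $SU(2)_R$, of which $R^3$ is hypercharge. We write $A^I=g_LW^I$ and $\mathcal B=g_YB$, and denote the field strength of $A$ by $F$.

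The $W^3$ counterterm of an operator $O$ is fixed by the UV divergence of $\langle O(0)\rangle$ in a background with $D_\mu F_{\mu\nu}=0$, up to total derivatives. The other Warsaw-basis operators [14] and all equation-of-motion operators vanish on this background.

Let $O$ be of the type $H^6$, $H^4D^2$ or $H^2B^2$, with $n=6,4,4$ fields. All its legs must be contracted. Deleting the operator vertex from a graph leaves two possibilities.

- **The remainder is disconnected.** The overall counterterm is then the product of those of the factors. Factors with an odd number of scalars vanish. Otherwise, one factor is a Lorentz scalar of dimension two, a vector of dimension three, or a single $B_{\mu\nu}$. The background provides no such local tensor, so the counterterm is zero.
- **The remainder is connected.** The graph then has at least $n-1$ loops, and equality requires the remainder to be a tree.

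The mixing into $W^3$ therefore starts at five loops for $H^6$ and at three loops for the others. No fermion or ghost lines occur at these orders.

The trees are generated by the classical action in the presence of a point source, such as $e^{j\cdot\phi(0)}$. The operator is recovered by differentiating with respect to the source. If $[e^{j\cdot\phi}]_R=e^{j\cdot\phi-S_{\rm ct}}$, the same derivative applied to $-S_{\rm ct}\,e^{j\cdot\phi}$ gives the operator counterterm.

The free propagator and the area of the unit sphere are
$$G_0=\mathcal N r^{2-d},\qquad \Omega=\frac1{(d-2)\mathcal N}.\tag{2.1}$$
An $L$-loop term is proportional to $\mathcal N^L$, and a uniform factor per loop does not change minimal counterterms. We thus set $\mathcal N=4$, which strips off $(16\pi^2)^{-L}$. The $\overline{\rm MS}$ counterterms follow in four steps.

1. **Solve the field equations at $r>0$** as a series. For a harmonic polynomial $Y_\ell$ of degree $\ell$,
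$$(-\nabla^2)^{-1}r^{p-2}Y_\ell=-\frac{r^pY_\ell}{p(p+2\ell+d-2)}.\tag{2.2}$$
The currents are conserved at $r>0$, so we may use the gauge-invariant equations. In dimensional regularization, the fields at the origin are given by the analytic part of the series.

2. **Subtract subdivergences.** A tree has no UV divergence of its own, so all counterterms sit at the origin. Each adds a singular homogeneous solution. It is fixed by being a pure pole that makes the fields finite at $r>0$. Counterterms proportional to the field equations change the solution only by contact terms or a gauge transformation, and are omitted.

3. **Regulate the IR** by restricting to $r<1$, with finite boundary values. Counterterms do not depend on this choice. The action is stationary, so an error in the solution of dimension four in the background affects it only at dimension eight.

4. **Integrate.** New poles come only from $\int d^dx\,r^{-d+2L\epsilon}=\Omega/(2L\epsilon)$. The $L$-loop $\beta$-function is $2L$ times the simple pole of the counterterm.

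### 2.2 The background field

Dots and crosses refer to isospin, and repeated Lorentz indices are summed. Define
$$\Phi_{\mu\nu}=F_{\mu\rho}\times F_{\rho\nu},\qquad T=F_{\mu\nu}\cdot(F_{\nu\rho}\times F_{\rho\mu})=-F\cdot\Phi .$$
The Euclidean triple-gauge operator is $O_W=-T/g_L^3$. The Bianchi identity gives $D^2F=-2\Phi$, and hence
$$(D_\alpha F_{\mu\nu})^2\simeq-2T.\tag{2.3}$$
Here $\simeq$ denotes equality up to total derivatives and field equations.

In the gauge $x\cdot A=0$, with superscripts giving the dimension of the background tensor,
$$A^{(2)}_\mu=\tfrac12x_\nu F_{\nu\mu},\quad A^{(3)}_\mu=\tfrac13x_\nu x_\alpha D_\alpha F_{\nu\mu},\quad A^{(4)}_\mu=\tfrac12r^2x_\nu c_{\nu\mu},\quad c=-\frac{3\Phi}{4(d+2)}.\tag{2.4}$$
In $A^{(4)}$ we keep only the antisymmetric rank-two tensor, since nothing else can pair with $F$ at dimension six. The angular averages at $d=4$ are
$$\overline{A^{(2)}\!\cdot A^{(4)}}=\frac{r^4T}{128},\qquad \overline{(A^{(3)})^2}\simeq-\frac{r^4T}{72},\qquad \overline{F_{\mu\nu}\cdot(A^{(2)}_\mu\times A^{(2)}_\nu)}=\frac{r^2T}{16}.\tag{2.5}$$
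The dimension-six part of $\overline{A^2}$ is thus $r^4T/576$.

The doublet propagator is a real function times an $SU(2)$ matrix, $G(x,y)=\mathcal G\,U$. At $y=0$ we have $U=1$ up to isovector terms of dimension five, because $x\cdot A=0$ and $\partial\cdot A$ starts at that dimension. Such terms cannot contribute to a dimension-six singlet. The modulus obeys $\nabla^2\mathcal G=\frac14A^2G_0$, which gives
$$\overline{\mathcal G^{(6)}}=\frac{G_0\,r^6\,T}{55296}.\tag{2.6}$$
The singlet $\mathcal G^{(4)}$ drops out, as there is no singlet of dimension two to multiply it.

Moving the endpoints of a straight Wilson line gives, at $y=0$,
$$D_\mu G=\partial_\mu\mathcal G+\mathcal GA_\mu,\qquad D^y_\nu G=\partial^y_\nu\mathcal G+\mathcal G\bar A_\nu,\qquad \bar A^{(n+1)}=A^{(n+1)}/n.\tag{2.7}$$

### 2.3 Practical example

Consider the two-loop mixing of $O_{HW}=H^\dagger H\,W_{\mu\nu}^2$ into $O_W$. The source $j$ produces a radial Higgs profile $\rho=|j|G_0+\dots$. For $A_\mu=\frac12x_\nu f_{\nu\mu}(r)$, the action through cubic order is
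$$S=\frac{\Omega}{8d\,g_L^2}\int dr\,r^{d+1}\left[f'^2+\kappa\rho^2f^2+T(f)\right],\qquad\kappa=\frac{g_L^2}4.\tag{2.8}$$
Put $f=h(r)F$, $\sigma=1-2\epsilon$ and $u=16j^2r^{-2\sigma}$. The two linearized solutions are
$$h^+=1-\tfrac\kappa4u+\dots,\qquad h^-=r^{-d}\left(1+\tfrac\kappa{12}u+\dots\right).$$
A term $zF^2(0)$ in the action selects
$$h=h^++\zeta h^-,\qquad \zeta=-8g_L^2z/\Omega.\tag{2.9}$$

The operator corresponds to $z=-C_{HW}/g_L^2$. The cubic term in (2.8) then has the pole
$$\frac{\Omega T}{32g_L^2}\;3\zeta\left(\frac\kappa{12}-\frac\kappa2\right)\frac{16j^2}{4\epsilon}=-\frac{5\,C_{HW}\,j^2T}{16\,\epsilon}.$$
We subtract it and apply $\frac12\nabla_j^2$, which gives $\delta C_W=5g_L^3C_{HW}/(4\epsilon)$. Hence $\beta^{(2)}_{C_W}\supset5g_L^3C_{HW}$, as found in [2].

## 3 Calculation and Results

### 3.1 Bosonic SMEFT

We use the conventions of [2]. The quartic potential is $\frac\lambda2(H^\dagger H)^2$, and $D_\mu=\partial_\mu-ig_YYB_\mu-ig_Lt^IW^I_\mu$. In Minkowski signature, the CP-even electroweak operators are
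$$O_H=(H^\dagger H)^3,\qquad O_{H\Box}=(H^\dagger H)\Box(H^\dagger H),\qquad O_{HD}=|H^\dagger D_\mu H|^2,$$
$$O_{HB}=H^\dagger H\,B_{\mu\nu}B^{\mu\nu},\qquad O_{HW}=H^\dagger H\,W^I_{\mu\nu}W^{I\mu\nu},$$
$$O_{HWB}=H^\dagger\sigma^IH\,W^I_{\mu\nu}B^{\mu\nu},\qquad O_W=\epsilon^{IJK}W^{I\nu}_\mu W^{J\rho}_\nu W^{K\mu}_\rho .$$
The last four have CP-odd partners, in which one field strength is dualized.

Without fermions, the gluonic coefficients mix with no other dimension-six coefficient at any order. CP separates the even and odd sectors. Of the remaining entries, exactly ten vanish through two loops [2]:
$$C_H\to C_{HB},\,C_{HW},\,C_{HWB},\,C_{H\Box},\,C_{HD},\,C_W;\qquad C_{H\Box},\,C_{HD},\,C_{HB}\to C_W;\qquad C_{H\widetilde B}\to C_{\widetilde W}.$$

We will need the currents $J^{L,I}_\mu=D_\mu\phi\cdot L^I\phi$ and $J^{R,I}_\mu=D_\mu\phi\cdot R^I\phi$. In Euclidean signature, $O_{H\Box}=-\frac14\phi^2\partial^2\phi^2$, and
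$$\phi^2(D\phi)^2\simeq-2O_{H\Box},\qquad (J^L)^2=(J^R)^2\simeq-\tfrac34O_{H\Box},\qquad O_{HD}\simeq\tfrac13(J^R)^2-(J^{R,3})^2.\tag{3.1}$$
Multiples of $O_H$ are dropped here, since they do not affect the entries considered.

### 3.2 Mixing of $C_H$

We have $O_H=\frac18(\nabla_j^2)^3e^{j\cdot\phi}|_{j=0}$. On a sextic polynomial in $j$, this derivative equals $1152$ times the average over the unit sphere.

With $a=\lambda/16$, the equation $\nabla^2\rho=\frac\lambda2\rho^3$ gives, to the accuracy needed,
$$\rho=|j|G_0\left[1+a\left(1+\tfrac72\epsilon\right)u+a^2u^2\right].$$
Align $j$ with the lower doublet component. The three vectors $F_1$, $F_2$ and $F_3-\mathcal B$ acquire squared masses $\kappa_I\rho^2$, where $\kappa_I=g_I^2/4$ and
$$g_{1}^2=g_2^2=g_L^2,\qquad g_3^2=g_L^2+g_Y^2 .$$
We abbreviate $k=\kappa_I$ and $e=e_I=(k-8a)/96$.

**Transverse waves.** A wave $h(r)A^{(\ell+1)}_\mu$ with $\ell=1,2$ obeys $h''+(d-1+2\ell)h'/r=k\rho^2h$. Writing $h=1+k\sum_n\eta_nu^n$, we find
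$$-2\sigma n\left[2(\ell+1-n)+(4n-2)\epsilon\right]\eta_n=\left[h\rho^2/(j^2G_0^2)\right]_{u^{n-1}}.\tag{3.2}$$
For $\ell=1$, with $e'=(3k-44a)/96$, this gives
$$\eta_1=-\frac{1+\epsilon}4,\qquad\eta_2=\frac e\epsilon+e',\qquad \eta_3=\frac1{12}\left[k\left(\frac e\epsilon+e'+7e\right)-\frac{ak}2+3a^2\right].\tag{3.3}$$
The singular solution is $h^-=r^{-d}[1+\frac k{12}(1+3\epsilon)u]$.

By (2.9) with $g_L\to g_I$, the pole of $\eta_2$ is removed by
$$S_{\rm ct}=\frac{j^4}{\epsilon}\left[e_1(F_1^2+F_2^2)+e_3(F_3-\mathcal B)^2\right],\qquad \zeta=-(1-\epsilon)\frac{ke}\epsilon(16j^2)^2.\tag{3.4}$$
The factor $1-\epsilon$ comes from $1/\Omega$. The same counterterm removes the pole of $\eta_3$.

The $j$-derivative maps
$$j^4F_I^2\to96g_L^2O_{HW},\qquad j^4\mathcal B^2\to288g_Y^2O_{HB},\qquad j^4F_3\mathcal B\to-96g_Lg_YO_{HWB}.$$
This gives the three-loop mixing into $X^2H^2$, Eq. (A.5).

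**Goldstone waves.** Three-loop mixing into $H^4D^2$ also requires four contracted legs, since smaller subsets generate only $O_H$ and equation-of-motion operators. The counterterm of the radial wave is proportional to $j^2(j\cdot D\phi)^2e^{j\cdot\phi}\simeq0$. Only the Goldstone fields $\chi_I=2\phi\cdot R^Ij/|j|$ remain.

A wave $\chi=v\cdot x+\dots$ induces a field strength $\psi(r)(x_\mu v_\nu-x_\nu v_\mu)$. The curl of the Proca equation reads
$$\psi''+\frac{d+1}r\psi'-2\frac{\rho'}\rho\left(\psi'+\frac{d-1}r\psi\right)=k\rho^2\psi ,$$
and its solution is
$$\psi\propto r^{2-d}\left[1+\left(a-\tfrac k4\right)u+\frac{ke}\epsilon u^2+\dots\right].$$

A counterterm $z(D\chi)^2$ multiplies $\chi$ by $1-2z/(\Omega r^d)$. The radial current is proportional both to $\rho\,\partial_r\chi-\chi\,\partial_r\rho$ and to $\psi\,v\cdot x/r$. The counterterm therefore multiplies $\psi$ by $1+2z/(3\Omega r^d)$, and finiteness requires $z=-48ke\,j^4/\epsilon$.

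The $j$-derivative maps $j^4(D\chi_I)^2\to24\phi^2(D\phi)^2+192(J^{R,I})^2$. With (3.1), we obtain
$$\delta C_{H\Box}=\frac{3C_H}\epsilon\sum_Ig_I^2(2\lambda-g_I^2),\qquad\delta C_{HD}=\frac{6C_H}\epsilon\left[g_3^2(2\lambda-g_3^2)-g_1^2(2\lambda-g_1^2)\right].\tag{3.5}$$

**Five loops.** At order $j^6$ there are two relevant counterterms, $T$ and $(DF)^2$.

The first follows from the cubic term of (2.8), which contains the product of the three isospin profiles. The photon component of $F_3$ stays massless, so each profile is $1+(\kappa/k)(h+\zeta h^--1)$.

In the product, let $\kappa\sum_IP_I$ be the coefficient of $u^3$, and let $\kappa\sum_IQ_I$ be that of $(16j^2)^2r^{-d}u$. With $w=(k-6\kappa)/12$,
$$P=\eta_3+2\kappa\eta_1\eta_2+\tfrac13\kappa^2\eta_1^3=\frac{ew}\epsilon+\frac{10k^2-24k\kappa-6\kappa^2-148ak+312a\kappa+288a^2}{1152},$$
$$Q=-(1-\epsilon)\frac e\epsilon\left[\frac k{12}(1+3\epsilon)+2\kappa\eta_1\right]=-\frac{ew}\epsilon-\frac{ek}6 .$$
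The two terms scale as $r^{-d+10\epsilon}$ and $r^{-d+4\epsilon}$. The poles of the action are therefore
$$4j^6T\left(1+\tfrac32\epsilon\right)\sum_I\left(\frac{P_I}{10\epsilon}+\frac{Q_I}{4\epsilon}\right)=j^6T\sum_I\left(-\frac{3ew}{5\epsilon^2}+\frac{b_I}{2880\,\epsilon}\right),\tag{3.6}$$
where
$$b_I=\tfrac{11}4k^2-\tfrac{21}2k\kappa-6\kappa^2-90ak+204a\kappa+288a^2 .$$

The second counterterm follows from (3.2) with $\ell=2$:
$$\eta_1=-\frac18,\qquad\eta_2=\frac{k-16a}{64},\qquad\eta_3=-\frac{(k-8a)(k-24a)}{3840\,\epsilon}.$$
A term $z(DF_I)^2$ adds $-12d\,g_I^2z/(\Omega r^{d+2})$ to $h$, so that $z=\frac83\eta_3j^6$. Averaging over the direction of $j$ and using (2.3) replaces $(DF_I)^2$ by $-\frac23T$.

The total simple pole is
$$S_{\rm ct}\supset\frac{j^6T}{2880\,\epsilon}\sum_I\left[\tfrac43(k-8a)(k-24a)-b_I\right].$$
We multiply by $-1152$, convert $T$ to $O_W$, and include the factor $2L=10$:
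$$\beta^{(5)}_{C_W}\supset4g_L^3C_H\sum_I\left[-\tfrac{17}{12}\kappa_I^2+\tfrac{21}2\kappa_I\kappa+6\kappa^2+\tfrac{142}3a\kappa_I-204a\kappa-32a^2\right].\tag{3.7}$$

### 3.3 Mixing of $C_{HB}$ and $C_{H\widetilde B}$

A source $\frac12b_{\mu\nu}B_{\mu\nu}(0)$ generates $\mathcal B_\mu=g_Yx_\nu b_{\nu\mu}/(\Omega r^d)$. Expanding $\frac12{\rm tr}\,G(0,0)$ to second order in this field gives
$$\langle O\rangle=2\int d^dx\left[-\mathcal B^2\mathcal G^2+s\cdot\xi+\xi\cdot(A_\mu\times\partial_\mu\xi)\right],\qquad s=G_0\mathcal B_\mu A_\mu,\quad\xi=(-\nabla^2)^{-1}s.\tag{3.8}$$
Differentiation with respect to the source replaces $b_{\mu\nu}b_{\rho\sigma}$ by $\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}$ for $O_{HB}$, and by $\varepsilon_{\mu\nu\rho\sigma}$ for $O_{H\widetilde B}$.

In the odd case, $\varepsilon$ is kept as an external antisymmetric tensor, and $T$ stands for its counterpart with one dual field strength. Upper signs below refer to the even operator.

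Write $s=\mathcal C\,r^{2-2d}p$, with $\mathcal C=4g_Y/\Omega$ and $p=x_\nu b_{\nu\mu}A_\mu$. The product $p\,p$ becomes $r^2A\cdot A$ in the even case and zero in the odd case. The lowest harmonics of $p$ are
$$p^{(2)}_{\ell=0}=\frac{r^2\,b_{\mu\nu}F_{\mu\nu}}{2d},\qquad p^{(3)}_{\ell=1}=\frac{r^2\,b_{\mu\nu}\,x\cdot DF_{\mu\nu}}{2(d+2)}.$$
In units of $r^6T$, it follows that:

- $\overline{p^{(2)}p^{(4)}}$ is $\frac1{256}$ for $\ell=0$ and $\pm\frac1{256}$ for $\ell=2$;
- $\overline{p^{(3)}p^{(3)}}$ is $-\frac1{144}$ for $\ell=1$ and $\mp\frac1{144}$ for $\ell=3$.

By (2.2), the inverse Laplacian supplies $r^2/4$, $r^2/8$ and $r^2/16$ for $\ell=1,2,3$.

The $\ell=0$ wave has a pole, which is the one-loop mixing into $O_{HWB}$. Its counterterm adds a pure pole times $b_{\mu\nu}F_{\mu\nu}G_0$, giving
$$\xi^{(2)}_{\ell=0}=\frac{\mathcal C\,b_{\mu\nu}F_{\mu\nu}}{8d\,\epsilon}\left[\frac{r^{6-2d}}\sigma-\left(1+\tfrac\epsilon2\right)r^{2-d}\right].$$
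Its contribution to $\langle O\rangle$ through $2s^{(4)}\cdot\xi^{(2)}$ is
$$256g_Y^2(1-\epsilon)\frac{F\cdot c}{4d^2\epsilon}\left[\frac1{6\sigma\epsilon}-\frac{1+\epsilon/2}{4\epsilon}\right]=g_Y^2T\left(-\frac1{24\epsilon^2}+\frac{13}{144\epsilon}\right).\tag{3.9}$$

All other integrands are finite. An averaged integrand $X\mathcal C^2r^{-4}T$ contributes $256Xg_Y^2g_L^3$ to the $\beta$-function.

The last term of (3.8) involves only $\xi^{(2)}_{\ell=2}=\frac1{16}\mathcal Cr^{-4}x^TMx$, where $M$ is the traceless part of $-\frac12\{b,F\}$. It gives
$$X\,T=\frac{\epsilon^{IJK}\,{\rm tr}\,M^IF^JM^K}{3072}=\mp\frac T{2048}.$$
We used $bNb\to N^T-{\rm tr}N$ in the even case and $bNb\to2\widetilde N$ in the odd case, for any Lorentz matrix $N$. The first term of (3.8) gives $X=-6/55296$ in the even case, by (2.6), and zero in the odd case.

In units of $g_Y^2g_L^3/72$, the contributions are

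| | $\ell=0$ | $\ell=1$ | $\ell=2$ | $\ell=3$ | $\xi A\,\partial\xi$ | $\mathcal B^2\mathcal G^2$ | total |
|---|---|---|---|---|---|---|---|
| $C_{HB}\to C_W$ | 39 | −32 | 18 | −8 | −9 | −2 | 6 |
| $C_{H\widetilde B}\to C_{\widetilde W}$ | 39 | −32 | −18 | 8 | 9 | 0 | 6 |

Both entries equal $g_Y^2g_L^3/12$.

### 3.4 Mixing of $C_{H\Box}$ and $C_{HD}$

The four scalar legs either meet at a quartic vertex or form two pairs joined by a gauge propagator.

**Pair decomposition.** Write $O=V\phi^4/4!$, and let $s,t,u$ now denote the covariant Mandelstam variables, with $s+t+u\simeq0$. Define $S^{IJ}=\phi\cdot L^IR^J\phi$.

For $O_{H\Box}$, the vertex is $V=2(s\,\delta^{ab}\delta^{cd}+t\,\delta^{ac}\delta^{bd}+u\,\delta^{ad}\delta^{bc})$. Completeness of the matrices $\frac12,L^I,R^I,2L^IR^J$ gives, in the $s$-channel,
$$V\phi^4=\tfrac32\phi^2(-\partial^2)\phi^2-8\left[S^{IJ}(-D^2)S^{IJ}+(J^L)^2+(J^R)^2\right].$$

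By (3.1), $O_{HD}\simeq m_{JK}J^{R,J}J^{R,K}$ is an $SU(2)_R$ quintuplet, with $m={\rm diag}(\frac13,\frac13,-\frac23)$. In terms of $SU(2)_L$ indices, its highest-weight vertex is proportional to
$$\epsilon_{12}\epsilon_{34}(t-u)+\epsilon_{13}\epsilon_{24}(s-u)+\epsilon_{14}\epsilon_{23}(s-t)=\tfrac32\left[(t-u)\epsilon_{12}\epsilon_{34}+s(\epsilon_{13}\epsilon_{24}+\epsilon_{14}\epsilon_{23})\right].$$
The current channel thus carries half of $V\phi^4=24O_{HD}$. Since $m_{JK}S^{IJ}(-D^2)S^{IK}\simeq-O_{HD}$,
$$V\phi^4=12m_{JK}\left[J^{R,J}J^{R,K}-S^{IJ}(-D^2)S^{IK}\right].$$

Each pair is contracted with a gauge current of generator $\tau$:
$$K_\mu=\langle J_\mu(x)\,\phi_1^TN\phi_2\rangle={\rm tr}\,N^T\left[(D_\mu G_1)^T\tau\,G_2-G_1^T\tau\,D_\mu G_2\right].\tag{3.10}$$
Here $G_i$ is $G$ or $D^y_\nu G$. The exchange graph is $\frac18g^2V\int K'\mathcal M^{-1}K$, where
$$(\mathcal Ma)_\mu=-D^2a_\mu+D_\mu D\cdot a-2F_{\mu\nu}\times a_\nu$$
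for the $W$. The background is absent from $\mathcal M$ for the $B$.

By $SU(2)_R$ symmetry, the $W$ couples only to the pairs $\phi^2$ and $J^L$, and the $B$ only to $S^{I3}$ and $J^{R,3}$. We call the corresponding integrals $\int K'\mathcal M^{-1}K$, in this order, $\mathcal R_S^L$, $\mathcal R^L_V$, $\mathcal R_S^R$ and $\mathcal R_V^R$. The quartic graph is $\mathcal R_\lambda$.

From now on, each $\mathcal R$ denotes the averaged dimension-six integrand in units of $G_0^4r^4T$. Since $\int G_0^4r^4=32/(6\epsilon)$,
$$\beta^{(3)}_{C_W}\supset32g_L^3\Big\{\left[\mathcal R_\lambda+g_L^2\left(\tfrac3{16}\mathcal R_S^L-\mathcal R_V^L\right)-g_Y^2\left(\mathcal R_S^R+\mathcal R_V^R\right)\right]C_{H\Box}+g_Y^2\left(\mathcal R_S^R-\mathcal R_V^R\right)C_{HD}\Big\}.\tag{3.11}$$

**Quartic vertex.** This graph vanishes for the quintuplet. For $O_{H\Box}$ it equals $6\lambda\int\mathcal G^2\partial_y^2\mathcal G^2$. Equation (2.6) and $\nabla^2G_0^2=8G_0^2/r^2$ give
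$$\mathcal R_\lambda=\frac{192\lambda}{55296}=\frac\lambda{288}.$$

**Scalar pairs.** Inserting (2.7) into (3.10) gives
$$K_\mu=\nu G_0^2A_\mu,\qquad K'_\mu=-D_y^2K_\mu=-2\nu G_0^2\left\{\frac{d-2}{r^2}\left[(d-2)A_\mu-2\bar A_\mu\right]\mp\tfrac18x_\alpha\Phi_{\alpha\mu}\right\}.$$
For $L$ we have $\nu=2$ and the upper sign. For $R$ we have $\nu=-\frac12$ and the lower sign.

In units of $\nu G_0^2$, the sources and the fields $a=\mathcal M^{-1}K$, $a'=\mathcal M^{-1}K'$ are
$$r^2K'=8\epsilon A^{(2)}-4A^{(3)}+\left(-\tfrac{16}3\mp4\right)A^{(4)},\qquad a=\tfrac{r^2}4A^{(2)}+\tfrac{r^2}8A^{(3)},\qquad a'^{(2)}=A^{(2)} .$$
The $O(\epsilon)$ source survives in $a'^{(2)}$ because it meets a pole of (2.2).

By stationarity, the integrand is
$$K'^{(4)}a^{(2)}+K^{(4)}a'^{(2)}+K'^{(3)}a^{(3)}-a'^{(2)}\mathcal M^{(2)}a^{(2)}.$$
The last term occurs only for $L$ and follows from the cubic part of (2.8). Using (2.5),
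$$\mathcal R_S^L=4\left[-\frac7{384}+\frac1{128}+\frac1{144}-\frac3{64}\right]=-\frac{29}{144},\qquad \mathcal R_S^R=\frac14\left[-\frac1{384}+\frac1{128}+\frac1{144}\right]=\frac7{2304}.$$

**Current pairs.** Now (3.10) gives
$$K^R_{\mu\nu}=\mathcal G^2\left[\partial_\mu\partial^y_\nu\ln\mathcal G-\tfrac12A_\mu\cdot\bar A_\nu\right],$$
$$K^{L,IJ}_{\mu\nu}=\mathcal G^2\left[\delta^{IJ}\partial_\mu\partial^y_\nu\ln\mathcal G-\tfrac12A^I_\mu\bar A^J_\nu+\tfrac12\epsilon^{IKJ}\partial_\mu\bar A^K_\nu\right].$$
At zeroth order, $\mathcal Ma=K$ is solved by $a^{(0)}_{\mu\nu}=-\delta_{\mu\nu}G_0^2/[2(d-1)]$. The only subdivergence is proportional to $\mathcal Ma$, and is omitted by step 2 of Section 2.1.

In the term $2Ka^{(0)}$, we may replace $\partial^y$ by $-\partial$ up to a total derivative. At dimension six, in units of $G_0^2r^4T$,
$$\overline{\mathcal G^2\partial_\mu\partial_\mu^y\ln\mathcal G}=-\frac{5}{6912},\qquad G_0^2\,\overline{A\cdot\bar A}=\frac{4}{3\cdot128}-\frac1{144}=\frac1{288}.$$
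This is the only term for the $B$, so
$$\mathcal R_V^R=\frac13\left(\frac5{6912}+\frac1{576}\right)=\frac{17}{20736}.$$

For the $W$, we define the residual $\mathcal J=K-\mathcal Ma^{(0)}$. The integrand is then
$$2Ka^{(0)}-a^{(0)}\mathcal Ma^{(0)}+2\mathcal J^{(4)}a^{(2)}+\mathcal J^{(3)}a^{(3)}-a^{(2)}\mathcal M^{(2)}a^{(2)} .\tag{3.12}$$
The first two terms are
$$\frac13\left(\frac{15}{6912}+\frac1{576}\right)=\frac1{768},\qquad -\frac16\cdot\frac1{576}=-\frac1{3456}.$$

The other three terms involve only the antisymmetric isospin part, $\mathcal J^{IJ}=\epsilon^{IKJ}\mathcal J^K$. The isospin trace of two such matrices gives a factor of two. The $A\times A$ terms cancel in $\mathcal J$, and the component built from $A^{(n+1)}$ is
$$\mathcal J_{\mu\nu}=G_0^2\left[\left(\frac1{2n}-\frac16\right)\partial_\mu A_\nu+\frac13\partial_\nu A_\mu-\frac{2}{3r^2}(A_\mu x_\nu+x_\mu A_\nu)\right].$$

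For $n=1$ there is also a term $-\frac\epsilon6G_0^2F_{\mu\nu}$, which meets a pole of (2.2). Hence
$$a^{(2)}_{\mu\nu}=-\tfrac1{24}G_0^2\left[r^2F_{\mu\nu}+2\big(A^{(2)}_\mu x_\nu+x_\mu A^{(2)}_\nu\big)\right].$$
This field is divergence-free, as current conservation requires.

For $n=3$, we have $\mathcal J^{(4)}_{\mu\nu}=-G_0^2\big(\frac16r^2c_{\mu\nu}+\frac23x_\mu A^{(4)}_\nu/r^2\big)$. The third term of (3.12) is then $1/144$.

For $n=2$, the harmonic components of $\mathcal J^{(3)}/G_0^2$ are
$$\ell=1:\ \ \tfrac1{36}(8\partial_\nu A_\mu-\partial_\mu A_\nu),\qquad \ell=3:\ \ -\tfrac2{3r^2}\left[A_\mu x_\nu+x_\mu A_\nu-\tfrac{r^2}6(\partial_\mu A_\nu+\partial_\nu A_\mu)\right].$$
In units of $\overline{(A^{(3)})^2}/r^2$, we have $\overline{(\partial_\mu A_\nu)^2}=12$ and $\overline{\partial_\mu A_\nu\cdot\partial_\nu A_\mu}=-6$. The two components then have mean squares $73/108$ and $20/27$. The fourth term of (3.12) is
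$$2\left(\frac14\cdot\frac{73}{108}+\frac1{16}\cdot\frac{20}{27}\right)\left(-\frac1{72}\right)=-\frac{31}{5184}.$$

The fifth term follows from the last average in (2.5):
$$2a_{\mu\nu}\cdot\left(A_\alpha\times\partial_\alpha a_{\mu\nu}+F_{\mu\alpha}\times a_{\alpha\nu}\right)\ \to\ \frac2{576}\left(-\frac14-\frac54\right)=-\frac1{192}.$$

Adding the five terms,
$$\mathcal R_V^L=\frac{27-6+144-124-108}{20736}=-\frac{67}{20736}.$$
Inserting all five integrals into (3.11) gives the $H^4D^2$ terms of Eq. (A.1).

### 3.5 Three- and five-loop results

The resulting $\beta$-functions are listed in Appendix A. We write $\beta_{C_i}=\gamma_{i,j}C_j$ and record the following checks.

i) Section 2.3 reproduces a two-loop entry of [2].

ii) Equation (A.5) agrees with Eq. (25) of [10], whose quartic coupling is half of ours.

iii) The double poles obey the 't Hooft relations. From (3.6), the five-loop double pole of $\delta C_W$ is $\frac{3456}5g_L^3C_H\sum_Ie_Iw_I$, and indeed
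$$10\cdot\tfrac{3456}5g_L^3\sum_Ie_Iw_I=\tfrac54g_L^3\gamma^{(3)}_{HW,H}-\tfrac18g_Yg_L^2\gamma^{(3)}_{HWB,H}.$$
For (3.9), the relation is $6\cdot(-\frac1{24})=2\cdot(-\frac18)$.

iv) The two rows of the table in Section 3.3 have the same total, although four of their entries differ. The self-dual and anti-self-dual operators thus do not mix into each other at this order.

v) The new entries can be compared with the transposed two-loop entries of [2], which were not used above. Let $\chi$ be the matrix of operator two-point functions. The Hermiticity found in [10] and the Weyl consistency conditions [15] suggest
$$(\chi\gamma-\gamma^T\chi)_{ij}=\frac{n_j-n_i}{q}\,\beta\cdot\partial\chi_{ij}.\tag{3.13}$$
Here $n_i$ is the number of fields in $O_i$, and $q$ is the order of $\chi_{ij}$ in the couplings, with $\lambda\sim g^2$. At leading order this is Eq. (14) of [10]. We have not proved it beyond that order and use it only as a test.

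The free norms of $O_W,O_{HW},O_{HWB},O_{HB},O_{H\Box},O_{HD},O_H$ are in the ratios $18:6:3:2:\frac16:\frac1{24}:3$. Applied to the two-loop entries of [2], Eq. (3.13) fixes
$$\chi_{H\Box,HW}=-g_L^2,\qquad\chi_{H\Box,HWB}=g_Yg_L,\qquad\chi_{HD,HWB}=-\tfrac14g_Yg_L .$$
With one unknown, $\chi_{H\Box,W}=y\,g_L^3$, it then predicts
$$18\gamma^{(3)}_{W,H\Box}=g_L^3\left[(6-12y)\lambda-\tfrac{59+2y}3g_L^2-\tfrac{8-4y}3g_Y^2\right],\qquad18\gamma^{(3)}_{W,HD}=\tfrac{11-10y}6g_L^3g_Y^2 .$$
The single value $y=\frac13$ reproduces all four coefficients obtained in Section 3.4.

The $(H,H\Box)$ component of (3.13) gives $\chi_{H,H\Box}=-4\lambda$. The overlap $\chi_{H,W}$ needs a nine-point tree and so vanishes at order $g^5$. The $\lambda^2g_L^3$ term of the $(H,W)$ component then requires $18\gamma^{(5)}_{W,H}=3\cdot39-4\cdot36=-27$. This agrees with (A.3).

## 4 Conclusion and Outlook

We have computed the seven entries of the bosonic SMEFT anomalous-dimension matrix whose leading terms were still missing. Together with [1,2,10], every entry is now either known at its first non-vanishing order or zero to all orders. In particular, every CP-even electroweak operator mixes into every other one by five loops.

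The calculation was possible because the leading graphs are trees attached to a single point. Their divergences follow from recursion relations and angular averages, with no multi-loop integral reduction.

This is not the complete three-loop RG equation. Corrections to entries that are already non-zero at lower order contain loops away from the operator and require further work. Fermionic sources could be treated in the same way once a $\gamma_5$ scheme is fixed. The checks in Section 3.5 also suggest that (3.13) holds beyond leading order, and a proof would give useful constraints on future automated calculations.

## A Leading three- and five-loop $\beta$-functions of the bosonic SMEFT

We write $dC/d\ln\bar\mu=\sum_L\beta_C^{(L)}/(16\pi^2)^L$ in the $\overline{\rm MS}$ scheme. Each entry shown is complete at the stated order and vanishes at all lower orders. The new mixings into the triple-gauge operators are

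$$\beta^{(3)}_{C_W}\supset g_L^3\left[\left(\frac\lambda9-\frac{179}{162}g_L^2-\frac{10}{81}g_Y^2\right)C_{H\Box}+\frac{23}{324}g_Y^2\,C_{HD}+\frac1{12}g_Y^2\,C_{HB}\right],\tag{A.1}$$

$$\beta^{(3)}_{C_{\widetilde W}}\supset\frac1{12}g_L^3g_Y^2\,C_{H\widetilde B},\tag{A.2}$$

$$\beta^{(5)}_{C_W}\supset g_L^3\left[-\frac32\lambda^2-\frac{235}8\lambda g_L^2+\frac{71}{24}\lambda g_Y^2+\frac{181}{16}g_L^4+\frac{23}{12}g_L^2g_Y^2-\frac{17}{48}g_Y^4\right]C_H.\tag{A.3}$$

The new mixings into the $H^4D^2$ operators are

$$\begin{aligned}\beta^{(3)}_{C_{H\Box}}&\supset18\left[2\lambda(3g_L^2+g_Y^2)-3g_L^4-2g_L^2g_Y^2-g_Y^4\right]C_H,\\ \beta^{(3)}_{C_{HD}}&\supset36g_Y^2\left(2\lambda-2g_L^2-g_Y^2\right)C_H.\end{aligned}\tag{A.4}$$

The three remaining entries were first obtained in [10] and are confirmed by (3.4):

$$\begin{aligned}\beta^{(3)}_{C_{HW}}&\supset\tfrac32g_L^2\left(6\lambda-3g_L^2-g_Y^2\right)C_H,\\ \beta^{(3)}_{C_{HB}}&\supset\tfrac92g_Y^2\left(2\lambda-g_L^2-g_Y^2\right)C_H,\\ \beta^{(3)}_{C_{HWB}}&\supset3g_Lg_Y\left(2\lambda-g_L^2-g_Y^2\right)C_H.\end{aligned}\tag{A.5}$$
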